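# The matrix Whittaker kernel for all values of the parameters, and the Gibbs measures of its $L$-operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanski proved that the matrix Whittaker kernel $K$ equals $L(1+L)^{-1}$, with an elementary kernel $L$, provided that its parameters satisfy $|z+z'|<1$. We remove this restriction. The formula holds for all admissible $z,z'$ if $L$ is replaced by the closure of its graph. This closure is an operator exactly when $|z+z'|\le1$; otherwise $K$ has the eigenvalue 1, and we find the eigenspace.

Next, we determine to what extent $L$ defines the point process. The minors of $L$ give a system of conditional distributions, and we describe all the Gibbs measures of this system. The extreme ones form a one-parameter family of determinantal processes. The Whittaker process is the only Gibbs measure with infinitely many particles of both signs.

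**Contents.** Introduction. 1. Finite ensembles. 2. Main result. 3. Limits of spaces of polynomials. 4. Removal of the cutoff. 5. The Gibbs measures. References.

## Introduction

The matrix Whittaker kernel $K$ is the correlation kernel of a point process $\mathcal P_{zz'}$ on $\mathbb R^*=\mathbb R\setminus\{0\}$, which comes from harmonic analysis on the infinite symmetric group [P.IV, P.VI, BO1]. The parameters are assumed *admissible*: either $z'=\bar z\notin\mathbb Z$, or $z,z'$ lie in the same open interval between consecutive integers. Set
$$a=\frac{z+z'}2,\qquad \mu=\frac{z-z'}2,\qquad \sigma=\sqrt{\sin\pi z\,\sin\pi z'},\qquad h(u)=\sqrt{\frac\sigma\pi}\;|u|^{a\operatorname{sgn}u}\,e^{-|u|/2},$$
$$L(u,v)=\frac{h(u)h(v)}{u-v}\quad(uv<0),\qquad L(u,v)=0\quad(uv>0).\tag{0.1}$$
The main theorem of Olshanski's paper [P.V, Theorem 2.4] says that for $|a|<\frac12$ the operator $L$ is bounded in $L^2(\mathbb R^*)$ and
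$$K=L(1+L)^{-1}.\tag{0.2}$$

This leaves two questions. The first concerns $|a|\ge\frac12$. The restriction $|a|<\frac12$ persists in Borodin's Riemann–Hilbert derivation of $K$ from $L$ [B, §4] and in the theorem of Bufetov and Qiu on Palm measures [BQ, Theorem B].

The second is raised in [P.V, Introduction] and [P.VI, §12]. For a process with finitely many particles, (0.2) means that
$$\operatorname{Prob}\{X\}=\mathrm{const}\cdot\det L_X,\tag{0.3}$$
and the form of $L$ forces $X$ to have equally many positive and negative points. The configurations of $\mathcal P_{zz'}$ are infinite. What remains of (0.3) and of this balance? We answer both questions for all admissible $z,z'$.

Section 1 collects some facts about finite ensembles. It is convenient to attach a correlation kernel to a subspace rather than to an operator. For finite state spaces, related devices are the conditional $L$-ensembles of [BR] and the extended $L$-ensembles of [TBUA].

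In section 2 we prove that $K$ is always the unique bounded operator satisfying $K(1+L)=L$ on the natural domain of $L$ (Theorem 2.4). We also show that $\ker(1-K)$ has dimension $\lceil|a|-\frac12\rceil$. Thus (0.2) always holds in the sense of linear relations, and it holds with an operator in place of $L$ if and only if $|a|\le\frac12$.

Section 3 describes the limits of certain weighted spaces of polynomials. The result is in the spirit of the Krein–de Branges theory [dB], whose use for limits of Christoffel–Darboux kernels is developed in [ELW]. We give a direct proof.

In section 4 we cut $L$ off near the origin, so that (0.3) makes sense. We show that the resulting ensembles converge to $\mathcal P_{zz'}$. We also find all the limits of ensembles with unequal numbers of positive and negative particles (Theorem 4.4).

In section 5 we read (0.3) as a prescription for conditional distributions and find all the measures that obey it (Theorem 5.1). They are the mixtures of determinantal processes $\mathcal P^\tau$, $\tau\in\mathbb R$, where $\mathcal P^0=\mathcal P_{zz'}$ and, $\mathcal P^\tau$-almost surely,
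$$\lim_{\varepsilon\to0}\sqrt\varepsilon\,\bigl(\#\{u\in X:u>\varepsilon\}-\#\{u\in X:u<-\varepsilon\}\bigr)=\tau .\tag{0.4}$$
So $L$ determines $\mathcal P_{zz'}$ once the balance is required to hold within $o(\varepsilon^{-1/2})$, and this cannot be relaxed to $O(\varepsilon^{-1/2})$. We also extend Theorems A and B of [BQ], proved there for $z\notin\mathbb R$ and for $|a|<\frac12$ respectively, to all admissible parameters.

For one-component systems, conditional measures of this kind were found in [Bu, DHLM], and their limits for regular boundary conditions in [KM, MS]. Uniqueness for the $\mathrm{Sine}_\beta$ equations among stationary processes of finite energy is proved in [A]. Our classification assumes only the summability condition used to write down the conditional distributions.

## 1. Finite ensembles

Let $H=L^2(\mathbb R^*)=H_+\oplus H_-$, where $H_\pm=L^2(\mathbb R_\pm)$. These spaces are real unless stated otherwise. We write $P_V$ for the orthogonal projection onto a closed subspace $V$, and $P_\pm=P_{H_\pm}$. The notation $V_n\to V$ means that $P_{V_n}\to P_V$ strongly. We abbreviate "Hilbert–Schmidt" to HS.

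Let $\Lambda_R=\{t:0<|t|<R\}$, and let $\chi_R$ be its indicator. In this section a configuration is a subset of $\mathbb R^*$ meeting each $\Lambda_R$ in a finite set. (Later $t$ will be $1/u$.) Let $N_R^\pm$ be the numbers of its positive and negative points in $\Lambda_R$. We put $N_R=N_R^++N_R^-$ and call $Q_R=N_R^+-N_R^-$ the *charge* in $\Lambda_R$. Weights of finite configurations are densities with respect to $\sum_n\frac1{n!}dt_1\cdots dt_n$.

To a closed subspace $V\subset H$ we attach the operator
$$K_V=P_+P_V+P_-(1-P_V).$$
It is $J$-symmetric for $J=P_+-P_-$, and $K_VK_V^*$ is its block diagonal part. If $C:H_-\to H_+$ is bounded, put $\operatorname{gr}C=\{f+Cf:f\in H_-\}$ and $L_C=C-C^*$. The operator $1+L_C$ maps $H_-$ onto $\operatorname{gr}C$ and $H_+$ onto $(\operatorname{gr}C)^\perp$. Hence
$$K_{\operatorname{gr}C}=L_C(1+L_C)^{-1}.\tag{1.1}$$

Suppose that $\chi_RK_V$ is HS for all $R$. Then we set $K_V(t,t)=\int K_V(t,s)^2ds$. We denote by $\mathcal P[V]$ the process with correlation functions $\rho_k=\det[K_V(t_i,t_j)]$, if it exists.

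The particles of $\mathcal P[V]$ of a given sign have a symmetric correlation kernel. So $N^\pm_R$ is a sum of independent Bernoulli variables [HKPV]. Together with the Cauchy–Schwarz inequality this gives
$$\operatorname{Var}N_R^\pm\le\mathbb E N_R^\pm,\qquad \mathbb E\,\lambda^{N_R}\le\exp\bigl(\tfrac12(\lambda^2-1)\,\mathbb EN_R\bigr)\quad(\lambda\ge1).\tag{1.2}$$
In particular, the correlation functions determine the process.

**Proposition 1.1.** *Let $C:H_-\to H_+$ be HS, and let $b_1,\dots,b_q$ be a basis of a subspace $B\subset H_+$. To a configuration with positive points $x_1,\dots,x_{l+q}$ and negative points $y_1,\dots,y_l$, $l\ge0$, assign the weight*
$$\det\bigl[\,C(x_i,y_j)\ \big|\ b_k(x_i)\,\bigr]^2 .$$
*The total weight is finite and positive. After normalization we obtain $\mathcal P[B+\operatorname{gr}C]$.*

*Proof.* For $q=0$ this is (1.1) together with the standard description of $L$-ensembles, see [BOO, Appendix] and [Ly].

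In general, column operations allow us to assume that the $b_k$ are orthonormal and that the range of $C$ is orthogonal to $B$. Then
$$K_{B+\operatorname{gr}C}=P_B+K_{\operatorname{gr}C}.\tag{1.3}$$
Add $q$ atoms to $\mathbb R_-$, extend $C$ by the columns $\lambda b_1,\dots,\lambda b_q$, and apply the case $q=0$. Each atom is occupied with probability $\lambda^2/(1+\lambda^2)$, and the correlation kernel on $\mathbb R^*$ is $\frac{\lambda^2}{1+\lambda^2}P_B+K_{\operatorname{gr}C}$.

Given the set of occupied atoms, the law of the remaining points does not depend on $\lambda$. If all the atoms are occupied, it is the law in question. It remains to let $\lambda\to\infty$. ∎

We say that processes *converge locally* if their restrictions to each $\Lambda_R$ converge in total variation.

**Proposition 1.2.** *Assume that the processes $\mathcal P[V_n]$ exist and that $\chi_RK_{V_n}\to\chi_RK_V$ in the HS norm for each $R$. Then $\mathcal P[V]$ exists, and $\mathcal P[V_n]\to\mathcal P[V]$ locally.*

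*Proof.* The diagonals converge in $L^1(\Lambda_R)$. The $L^1$ norm of a cyclic product of two or more kernels is at most the product of their HS norms. Hence each $\rho_k$ converges in $L^1(\Lambda_R^k)$.

By inclusion–exclusion, the distance in variation between two processes on $\Lambda_R$ is at most $\sum_k\frac{2^k}{k!}\|\rho_k-\rho_k'\|_1$. The tails of this series are uniformly small, because $\sum_k\frac{3^k}{k!}\|\rho_k\|_1=\mathbb E\,4^{N_R}$ is bounded in $n$ by (1.2). So the restrictions form a Cauchy sequence. The limits are consistent in $R$, and by (1.2) they have the limiting correlation functions. ∎

**Lemma 1.3.** *Assume that*

(i) *all weak limit points of bounded sequences $f_n\in V_n$ lie in $V$;*

(ii) *the same holds for $V_n^\perp$ and $V^\perp$.*

*Then $V_n\to V$. Condition* (ii) *holds if a total subset of $V$ consists of norm limits of sequences $f_n\in V_n$, and likewise for* (i) *and $V^\perp$.*

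*Proof.* Any weak limit point of the decomposition $f=P_{V_n}f+(1-P_{V_n})f$ is the decomposition of $f$ along $V\oplus V^\perp$. Weak convergence of projections to a projection implies strong convergence. The last claim is clear. ∎

## 2. Main result

In this section we use the original coordinate $u$. In terms of the Whittaker function $W_{\kappa,\mu}$, put
$$\varphi(x)=x^{-1/2}W_{a+\frac12,\mu}(x),\qquad \varphi_-(x)=x^{-1/2}W_{a-\frac12,\mu}(x),$$
and define $\psi,\psi_-$ in the same way with $-a$ in place of $a$. For $x,y>0$ the matrix Whittaker kernel is
$$\begin{aligned}
K(x,y)&=\frac1{\Gamma(z)\Gamma(z')}\,\frac{\varphi(x)\varphi_-(y)-\varphi_-(x)\varphi(y)}{x-y},\\
K(-x,-y)&=\frac1{\Gamma(-z)\Gamma(-z')}\,\frac{\psi(x)\psi_-(y)-\psi_-(x)\psi(y)}{x-y},\\
K(x,-y)&=-K(-y,x)=\frac\sigma\pi\,\frac{\varphi(x)\psi(y)+zz'\varphi_-(x)\psi_-(y)}{x+y}.
\end{aligned}\tag{2.1}$$
Our conventions for $K$ and $L$ are those of [BO1, §5] and [P.VI, (8.3)]. (In [P.V], the factor $e^{x/2}$ in (2.9) and the sign of $a$ in (2.29)–(2.30) are misprints.)

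Let $u$ be fixed and $\delta>0$. The standard estimates of $W_{\kappa,\mu}$ give, locally uniformly in the parameters,
$$K(u,v)=O\bigl(|v|^{-|\operatorname{Re}\mu|-\delta}\,e^{-|v|/4}\bigr).\tag{2.2}$$
Admissibility implies $|\operatorname{Re}\mu|<\frac12$, so $K(u,\cdot)\in H$.

The *reflection* $f(u)\mapsto\operatorname{sgn}(u)f(-u)$ interchanges $H_+$ and $H_-$. It carries $K$ and $L$ to the kernels with parameters $-z,-z'$.

If $f\in H$ vanishes near 0, the integral $Lf(u)=\int L(u,v)f(v)dv$ converges for all $u$. We set
$$\mathcal D=\{f\in H:\ f\text{ vanishes near }0,\ Lf\in H\}=\mathcal D_+\oplus\mathcal D_-,\qquad \mathcal D_\pm\subset H_\pm .$$
By Fubini's theorem, $L$ is skew-symmetric on $\mathcal D$.

Put $e_k(x)=x^{a-k}e^{-x/2}$ for $x>0$, and let $g\in H_+$ vanish near 0. Expanding $Lg(-y)$ at $y=0$, we see that
$$g\in\mathcal D_+\iff \int e_kg=0\quad\text{for all integers }1\le k\le a+\tfrac12 .\tag{2.3}$$
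The space $\mathcal D_-$ is described by reflection. Let $V^0$ and $W^0$ be the closures of $(1+L)\mathcal D_-$ and $(1+L)\mathcal D_+$, respectively.

**Proposition 2.1.** *We have the orthogonal decomposition $H=V^0\oplus W^0$.*

*Proof.* Orthogonality follows from skew symmetry. By reflection we may assume $a\ge0$. Write $a=n+b$ with $n\in\mathbb Z_{\ge0}$ and $-\frac12<b\le\frac12$. Identify $H_-$ with $L^2(\mathbb R_+)$ and put
$$T_cg(y)=\frac\sigma\pi\int_0^\infty\Bigl(\frac xy\Bigr)^c\,\frac{e^{-(x+y)/2}}{x+y}\,g(x)\,dx .$$
Then $Lg=-T_ag$ for $g\in H_+$. The operator $T_c$ is bounded for $|c|<\frac12$ [P.V, Proposition 2.2]. The functions $e_1,\dots,e_n$ lie in $H_+$, and expansion of $1/(x+y)$ gives, for any $g\in H_+$,
$$T_ag(y)=\frac\sigma\pi\sum_{k=1}^n(-1)^{k-1}(g,e_k)\,y^{k-1-a}e^{-y/2}+(-1)^nT_bg(y).\tag{2.4}$$

Let $p+p^-$, with $p\in H_+$ and $p^-\in H_-$, be orthogonal to $V^0$ and $W^0$. The space $\mathcal D_-$ contains every function in $H_-$ that vanishes near 0. So orthogonality to $V^0$ means $p^-=-T_ap$. It suffices to find $p_j\in\mathcal D_+$ such that $p_j\to p$ and $T_ap_j\to T_ap$ in $L^2$. Indeed, then
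$$0=\bigl(p+p^-,(1+L)p_j\bigr)\to\|p\|^2+\|p^-\|^2 .$$

By the Cauchy–Schwarz inequality, $T_bp(y)=O(y^{-1/2}|\ln y|^{1/2})$ as $y\to0$. All the exponents $k-1-a$ in (2.4) are less than $-\frac12$. Since $T_ap\in L^2$, it follows that $p\perp e_1,\dots,e_n$ and $T_ap=(-1)^nT_bp$.

Let $\mathcal G$ be the space of $g\in H_+$ that vanish near 0 and satisfy $T_bg\in L^2$. By (2.3) with $b$ in place of $a$, it is dense in $H_+$. So it contains vectors $g_1,\dots,g_n$ biorthogonal to $e_1,\dots,e_n$. If $p_j\in\mathcal G$ tend to $p$ in the graph norm of $T_b$, then by (2.4) the vectors $p_j-\sum_k(p_j,e_k)g_k$ have the required properties. For $b<\frac12$ such $p_j$ exist, because $T_b$ is bounded.

Let $b=\frac12$, and put $G(y)=\int_y^\infty x^{-1/2}e^{-x/2}p(x)\,dx$. We have
$$\Bigl(\frac xy\Bigr)^{1/2}\,\Bigl|\frac1{x+y}-\frac{\mathbf 1_{x>y}}x\Bigr|\le\frac1{x+y}.$$
By Hilbert's inequality,
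$$T_{1/2}\,p=\frac\sigma\pi\, y^{-1/2}e^{-y/2}G+Zp$$
with a bounded operator $Z$. Hence $\int_0^1G^2\,dy/y<\infty$.

Take a smooth function $\vartheta$ equal to 0 on $[0,1]$ and to 1 on $[2,\infty)$. Replacing $G(y)$ by $\vartheta(jy)G(y)$ amounts to replacing $p$ by
$$p_j(x)=\vartheta(jx)p(x)-j\vartheta'(jx)\,x^{1/2}e^{x/2}G(x).$$
The squared norm of the last term is at most $\mathrm{const}\int_{1/j}^{2/j}G^2dx/x$, which tends to 0. Thus $p_j\in\mathcal G$, $p_j\to p$ and $T_{1/2}\,p_j\to T_{1/2}\,p$. ∎

The next fact will be needed in section 4.

**Proposition 2.2.** *For any $l$, the space $W^0$ does not change if we impose on $g\in\mathcal D_+$ the additional conditions $\int e_kg=0$, $1\le k\le l$.*

*Proof.* We may assume $l>a+\frac12$. Let $F\in H$ be orthogonal to $(1+L)g$ for all such $g$. Then on $\mathcal D_+$ we have
$$(F,(1+L)g)=\sum_k c_k\int e_kg,$$
where the sum is over $1\le k\le l$ with $k>a+\frac12$. We must show that each $c_k$ is zero.

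Fix $k$. Choose $g_1\in L^2(1,2)$ with $\int x^{a-i}g_1=\delta_{ik}$ for all integers $i\in[-|a|-1,\,l]$. Expansions at 0 and at $\infty$ show that
$$\Psi(y)=y^{-a}\int\frac{x^ag_1(x)}{x+y}\,dx$$
lies in $L^2(\mathbb R_+)$. For $g(x)=j^{1/2}e^{x/2}g_1(jx)$ we have $T_ag=\frac\sigma\pi e^{-y/2}j^{1/2}\Psi(jy)$. So $\|(1+L)g\|$ stays bounded as $j\to\infty$, while $(F,(1+L)g)=c_k\,j^{k-a-1/2}$. Hence $c_k=0$. ∎

**Proposition 2.3.** *For all admissible $z,z'$, all $f\in\mathcal D$ and all $u\in\mathbb R^*$,*
$$\int K(u,v)\,(f+Lf)(v)\,dv=Lf(u).\tag{2.5}$$

*Proof.* Denote the given parameters by $a_0,\mu_0$. We may assume that $a_0\ge0$ and that $f$ lies in $\mathcal D_+$ or in $\mathcal D_-$. Let $N=\lfloor a_0+\frac12\rfloor$.

We vary $(a,\mu)$ in $\mathbb C^2$, replacing $f$ by $f_a(v)=|v|^{(a_0-a)\operatorname{sgn}v}f(v)$. The integrals in (2.3) then do not depend on $a$. Therefore $Lf_a(v)$ is $O(v^{\operatorname{Re}a})$ as $v\to+0$ and $O(|v|^{N-\operatorname{Re}a})$ as $v\to-0$. It decays exponentially at infinity. By (2.2), the integral in (2.5) converges locally uniformly in the convex domain
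$$|\operatorname{Re}\mu|<\tfrac12,\qquad -\tfrac12<\operatorname{Re}a<N+\tfrac12 .$$
This domain contains $(a_0,\mu_0)$.

Depending on the sign of $u$, either (2.5) involves only $\sigma^2$, or each term contains exactly one factor $\sigma$, which we cancel. Both sides are then holomorphic in the domain.

For real $a\in(-\frac12,\frac12)$ and nonzero imaginary $\mu$, Olshanski's theorem gives $K+KL=L$. This is an identity of continuous kernels, and integrating it against $f_a$ we get (2.5). These values of $(a,\mu)$ form a set of uniqueness for holomorphic functions. ∎

**Theorem 2.4.** *Let $z,z'$ be arbitrary admissible parameters.*

(i) *The kernel* (2.1) *defines a bounded operator, equal to $K_{V^0}$. It is the only bounded operator such that*
$$K(1+L)f=Lf,\qquad f\in\mathcal D .\tag{2.6}$$

(ii) *The closure $\bar L$ of the graph of $L|_{\mathcal D}$ is $\{((1-K)g,\,Kg):g\in H\}$. That is, $1-K=(1+\bar L)^{-1}$ in the sense of linear relations.*

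(iii) *The space $\ker(1-K)$ is spanned by the functions*
$$|u|^{|a|-k}e^{-|u|/2}\,\mathbf 1_{au>0},\qquad k\in\mathbb Z,\quad 1\le k<|a|+\tfrac12 .$$

(iv) *If $|a|\le\frac12$, then $\bar L$ is a skew-adjoint operator and $K=\bar L(1+\bar L)^{-1}$. If $|a|>\frac12$, then $L|_{\mathcal D}$ is not closable, and no operator whatever can play the role of $L$ in* (0.2).

*Proof.* (i) By Proposition 2.1, the space $(1+L)\mathcal D$ is dense and $K_{V^0}$ satisfies (2.6). By Proposition 2.3, we have $K_{V^0}g(u)=(K(u,\cdot),g)$ for $g$ in this dense space. Since $K(u,\cdot)\in H$, the equality extends to every $g\in H$, for almost all $u$.

(ii) By (2.6), the graph consists of the pairs $((1-K)g,Kg)$ with $g\in(1+L)\mathcal D$. The vector $g$ is the sum of the two components, so the closure is as claimed.

(iii) We have $1-K=P_+P_{W^0}+P_-P_{V^0}$. Hence
$$\ker(1-K)=(V^0\cap H_+)\oplus(W^0\cap H_-).$$
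A vector of $H_+$ lies in $V^0=(W^0)^\perp$ exactly when it is orthogonal to $\mathcal D_+$, and similarly for $H_-$. Thus $\ker(1-K)=\mathcal D^\perp$. By (2.3), $H_+\ominus\mathcal D_+$ consists of the square integrable combinations of the $e_k$ with $1\le k\le a+\frac12$. This and reflection give (iii).

(iv) If $|a|\le\frac12$, then $\mathcal D$ is dense by (iii). Both $(1+L)\mathcal D$ and $(1-L)\mathcal D=J(1+L)\mathcal D$ are dense, so $L$ is essentially skew-adjoint. If $|a|>\frac12$, then $1-K$ is not injective. So it is not the inverse of an operator, and by (ii) $\bar L$ is not a graph. ∎

**Remark 2.5.** Part (i) says that $P_+K+P_-(1-K)$ is the projection onto $V^0$. The projection property itself is familiar, see [BO2] and [Ly, §1.3]; the point here is the description of the range through $L$.

When $a=n+b$ with $n\ge0$ and $|b|<\frac12$, formula (2.4) makes this range explicit:
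$$V^0=\operatorname{span}(e_1,\dots,e_n)+\operatorname{gr}\bigl((-1)^nT_b^*\bigr).$$

## 3. Limits of spaces of polynomials

From now on we use the coordinate $t=1/u$ and put $\omega(t)=h(1/t)$. The unitary map $f(u)\mapsto|t|^{-1}f(1/t)$ turns $L$ into the kernel $\omega(t)\omega(s)/(t-s)$, $ts<0$. It turns $e_k$ into a multiple of $\omega(t)t^{k-1}$. Functions from $\mathcal D$ now have bounded support.

A *cutoff* is a measurable function $\phi:\mathbb R^*\to[0,1]$ with bounded support, not almost everywhere zero on either half-line. A sequence of cutoffs is *exhausting* if $\phi_n\to1$ uniformly on each $\Lambda_R$.

Fix an integer $m\ge|a|+1$, and set $d_*=3m-1$. On $\mathbb R_+$ put
$$\varrho(t)=\omega(t)(1+t)^{-2m},\qquad d\nu=\varrho^2dt,\qquad d\nu_n=\phi_n^2\,d\nu .$$
Note that $\int(1+t)^{2m}d\nu<\infty$.

We say that an entire function $F$ has *type* $\tau$ if $\limsup_{w\to\infty}|w|^{-1/2}\ln|F(w)|=\pi\tau$. Let $\mathcal E^\tau$ be the space of entire functions in $L^2(\nu)$ of type at most $\tau$. We put $E^\tau=\varrho\,\mathcal E^\tau\subset H_+$ and $E^\infty=H_+$.

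Let $\mathcal N$ be the field of ratios of bounded analytic functions in $\mathbb C\setminus[0,\infty)$. It contains the polynomials and the Cauchy transforms
$$\mathcal Cg(w)=\int\frac{g(t)\,d\nu(t)}{t-w},\qquad g\in L^1(\nu).$$

We need four classical facts [Le]. The first three are applied to the even function $F(\zeta^2)$. The fourth is applied to $\zeta F(\zeta^2+1)$, which is square integrable on $\mathbb R$ with a power weight.

* **(F1)** (Krein.) An entire function $F\in\mathcal N$, $F\ne0$, has finite type $\tau$, and $\pi\tau=\limsup_{r\to+\infty}r^{-1/2}\ln|F(-r)|$. Conversely, $\mathcal E^\tau\subset\mathcal N$.
* **(F2)** (Cartwright–Levinson.) If, moreover, all zeros $t_j$ of $F$ lie in $[0,\infty)$, then $\#\{t_j\le R\}=(\tau+o(1))\sqrt R$. By the Hadamard product, $\sum_j(t_j+r)^{-1}=(\frac{\pi\tau}2+o(1))r^{-1/2}$ and $\ln|F(-r)|=(\pi\tau+o(1))\sqrt r$.
* **(F3)** (Phragmén–Lindelöf.) A function of type 0 that tends to 0 along $\mathbb R_-$ vanishes identically.
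* **(F4)** (Paley–Wiener.) For $F\in\mathcal E^\tau$ and $\tau'>\tau$ we have $|F(w)|\le\mathrm{const}_{\tau,\tau'}\|F\|_{L^2(\nu)}\,e^{\pi\tau'\sqrt{|w|}}$. The space $\mathcal E^0$ consists of polynomials.

Thus $E^\tau$ is closed, and the elements of $\mathcal E^0$ have degree at most $d_*$. The functions $\cos(\pi\lambda\sqrt w)$ show that $E^\tau$ has infinite codimension in $E^{\tau'}$ for $\tau<\tau'$.

Let $\phi_n$ be an exhausting sequence, and let $d_n\ge d_*$ be integers. Put
$$E_n=\{\phi_n\varrho\,p:\ p\text{ a polynomial},\ \deg p\le d_n\}\subset H_+ .$$
Let $k_n$ be the reproducing kernel of these polynomials in $L^2(\nu_n)$, and let $d\alpha_n=k_n(t,t)\,d\nu_n$.

**Proposition 3.1.** *Along a subsequence, $E_n\to E^\tau$ for some $\tau\in[0,\infty]$. Whenever $E_n\to E^\tau$ with $\tau<\infty$, the following holds.*

(a) *A sequence of polynomials $p_n$ with $\deg p_n\le d_n$ and bounded norms in $L^2(\nu_n)$ is locally bounded in $\mathbb C$. Its limit points lie in $\mathcal E^\tau$.*

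(b) *$\chi_RP_{E_n}\to\chi_RP_{E^\tau}$ in the HS norm for each $R$.*

(c) *$\lim_{r\to\infty}\limsup_n\int_r^\infty t^{-1}d\alpha_n=0$.*

(d) *$\|\chi_RP_{E^\tau}\|_{HS}^2=(\tau+o(1))\sqrt R$ as $R\to\infty$.*

*Proof.* Let $\mathsf p_0,\mathsf p_1,\dots$ be the orthonormal polynomials for $\nu_n$. Their zeros are positive. Put $S_n=k_n(\cdot,-1)$, and let $t_{n,1}<t_{n,2}<\cdots$ be the $d_n$ zeros of $S_n$. They interlace the zeros $x_i$ of $\mathsf p_{d_n+1}$.

*Step 1: the case $S_n(-1)\to\infty$.* For $w\le-1$ we have $k_n(w,w)\ge S_n(-1)$. So the polynomial $p=k_n(\cdot,w)/k_n(w,w)$ tends to 0 in the norm of $L^2(\nu_n)$. Since $(1-p(t))/(t-w)$ is a polynomial, $\varrho/(t-w)$ is a norm limit of vectors from $E_n$. These functions are total in $H_+$, so $E_n\to H_+$.

From now on we assume that $S_n(-1)$ is bounded. By Step 1 this is the case whenever $E_n\to E^\tau$ with $\tau<\infty$. It suffices to prove all the claims along a subsequence.

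*Step 2: compactness.* On polynomials of degree $\le d_n$, let $\mathsf J$ and $\mathsf R$ be the compressions of multiplication by $t$ and by $(t+r)^{-1}$, where $r>0$. The eigenvalues of $\mathsf J$ are the $x_i$.

We have $\mathsf R(\mathsf J+r)p=p$ for $\deg p<d_n$. So $\mathsf R-(\mathsf J+r)^{-1}$ has rank at most 1, and its norm is at most $1/r$. Taking the trace and using interlacing, we get
$$\Bigl|\int\frac{d\alpha_n}{t+r}-\sum_i\frac1{x_i+r}\Bigr|\le\frac1r,\qquad \Bigl|\int\frac{d\alpha_n}{t+r}-\sum_j\frac1{t_{n,j}+r}\Bigr|\le\frac2r .\tag{3.1}$$
Since $\mathsf p_j$ is orthogonal to $(\mathsf p_j(t)-\mathsf p_j(-1))/(t+1)$, we also have
$$\int\frac{d\alpha_n}{t+1}=\int\frac{S_n\,d\nu_n}{t+1}\le\bigl(\nu(\mathbb R_+)\,S_n(-1)\bigr)^{1/2}.\tag{3.2}$$

Hence $\sum_i(1+x_i)^{-1}\le c$ with $c$ independent of $n$. By interlacing, the same bound holds for the zeros of each $\mathsf p_j$, $j\le d_n$. Factoring $\mathsf p_j$, we get $|\mathsf p_j(w)|\le|\mathsf p_j(-1)|\,e^{c|w+1|}$. Therefore
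$$|p(w)|\le S_n(-1)^{1/2}\,e^{c|w+1|}\,\|p\|_{L^2(\nu_n)},\qquad\deg p\le d_n .$$

Passing to a subsequence, we may assume that $S_n\to S$ locally uniformly. Here $S(-1)\ge1/\nu(\mathbb R_+)$, and the zeros $t_j$ of $S$ lie in $[0,\infty)$. By Fatou's lemma, $\int S^2d\nu\le S(-1)$.

*Step 3: the limits of polynomials.* Let $p_n$ be as in (a), and let $p_n\to F$ locally uniformly. Then $F\in L^2(\nu)$ and $\phi_n\varrho p_n\to\varrho F$ weakly.

Apply the reproducing property of $S_n$ to $(p_n(t)-p_n(w))/(t-w)$ and let $n\to\infty$. The limit transition is justified because $p_nS_n$ and $S_n$ are bounded in $L^1(\nu_n)$, while $(t-w)^{-1}\to0$ as $t\to\infty$. We obtain
$$F(w)D(w)=F(-1)+(w+1)\,\mathcal C[FS](w),\qquad D(w):=1+(w+1)\,\mathcal CS(w).\tag{3.3}$$
As $D(-1)=1$, this shows that $F\in\mathcal N$. In particular $S\in\mathcal N$. We define $\tau$ to be the type of $S$.

For $w=-r\le-1$ the right-hand side of (3.3) is bounded. When $F=S$, it equals
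$$S(-1)-\int S^2d\nu+\int\frac{t+1}{t+r}\,S^2d\nu\ \ge\ \frac1r\int S^2d\nu .$$
Hence $|F(-r)|\le\mathrm{const}\cdot r\,|S(-r)|$, and $F\in\mathcal E^\tau$ by (F1). This proves (a) and condition (i) of Lemma 1.3.

*Step 4: condition* (ii) *of Lemma 1.3.* For $\tau=0$ it holds because $d_n\ge d_*$. Let $\tau>0$, and let $\varrho g$ be a weak limit point of a bounded sequence of vectors orthogonal to $E_n$.

For $w<0$, the vectors $\phi_n\varrho\,(S_n(t)-S_n(w))/(t-w)$ lie in $E_n$ and converge in norm. Hence $S\cdot\mathcal Cg=\mathcal C[gS]$. For $F\in\mathcal E^{\tau'}$ with $\tau'<\tau$, consider the entire function
$$G(w)=\int g(t)\,\frac{F(t)-F(w)}{t-w}\,d\nu(t)=\mathcal C[gF](w)-\frac{F(w)}{S(w)}\,\mathcal C[gS](w).$$
It lies in $\mathcal N$, and it tends to 0 along $\mathbb R_-$ by (F2). So $G=0$ by (F1) and (F3). Taking $w=-1$, we see that $g$ is orthogonal in $L^2(\nu)$ to every entire $F_1$ with $(1+w)F_1\in\mathcal E^{\tau'}$.

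Such functions, with $\tau'<\tau$ arbitrary, are dense in $\mathcal E^\tau$. Indeed, $\varrho$ behaves as a power at infinity. So any $F\in\mathcal E^\tau$ is the limit in $L^2(\nu)$ of the functions
$$F(\lambda w)\Bigl(\frac{\sin\delta\sqrt w}{\delta\sqrt w}\Bigr)^2,\qquad\lambda\uparrow1,\quad 0<2\delta<\pi\tau(1-\sqrt\lambda).$$
Thus $\varrho g\perp E^\tau$, and $E_n\to E^\tau$.

*Step 5: claims* (b)–(d). By Step 2 we may assume that $k_n\to k$ locally uniformly. Then $\varrho(t)k(t,s)\varrho(s)$ is a continuous kernel of $P_{E^\tau}$. Put $d\alpha=k(t,t)\,d\nu$. We have
$$\|\chi_RP_{E_n}\|_{HS}^2=\alpha_n(0,R)\to\alpha(0,R)=\|\chi_RP_{E^\tau}\|^2_{HS}.$$
Together with weak convergence this gives (b).

Taking logarithmic derivatives in $S_n\to S$, we get $\sum_j(t_{n,j}+r)^{-1}\to\sum_j(t_j+r)^{-1}$. The last sum tends to 0 as $r\to\infty$, so (3.1) implies (c).

By (c) we may pass to the limit in (3.1). Then (F2) gives
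$$\int\frac{d\alpha}{t+r}=\Bigl(\frac{\pi\tau}2+o(1)\Bigr)r^{-1/2}.$$
Karamata's Tauberian theorem for the Stieltjes transform [BGT, §1.7] turns this into $\alpha(0,R)=(\tau+o(1))\sqrt R$. ∎

**Proposition 3.2.** *For any exhausting sequence and any $\tau\in(0,\infty)$, one can choose $d_n$ so that $E_n\to E^\tau$. The choice can be made nondecreasing in $\tau$.*

*Proof.* Let $\theta_n(d)$ be the left-hand side of (3.2) with $d_n=d$. Its increments in $d$ lie in $[0,1]$. It tends to infinity with $d$, because $\phi_n$ has bounded support. Let $\theta(\lambda)\in[0,\infty]$ be the trace of $P_{E^\lambda}(1+t)^{-1}P_{E^\lambda}$. The function $\theta$ is strictly increasing as long as it is finite.

If $E_n\to E^\lambda$, then $\theta_n(d_n)\to\theta(\lambda)$. For finite $\lambda$ this follows from (b) and (c), and for $\lambda=\infty$ from Fatou's lemma. If $\lambda\le\tau$, then (3.2), (F4) and the inequality $\|S\|^2\le S(-1)$ give
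$$\theta(\lambda)=\int\frac{S\,d\nu}{1+t}\le\nu(\mathbb R_+)^{1/2}\,\|S\|_{L^2(\nu)}\le\mathrm{const}_\tau .\tag{3.4}$$
For fixed $d\ge d_*$ any limit space is finite-dimensional, so $\theta_n(d)\to\theta(0)$.

Take a finite $c$ with $\theta(0)<c\le\theta(\tau)$. Let $d_n$ be the largest $d\ge d_*$ with $\theta_n(d)\le c$. It exists for large $n$; for the other $n$ put $d_n=d_*$. Any subsequence contains a further one along which the spaces for $d_n$ and $d_n+1$ converge to some $E^\lambda$ and $E^{\lambda'}$. Their projections differ by an operator of rank at most 1, so $\lambda=\lambda'$.

Since $\theta_n(d_n)\le c<\theta_n(d_n+1)$, we get $\theta(\lambda)=c$, and therefore $\lambda\le\tau$. By (3.4), $c\le\mathrm{const}_\tau$. Hence $\theta(\tau)$ is finite. We may now take $c=\theta(\tau)$, which forces $\lambda=\tau$. ∎

## 4. Removal of the cutoff

For a cutoff $\phi$ and a finite configuration $\xi$ we put
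$$\mathrm w_\phi(\xi)=\prod_{t\in\xi}\phi(t)^2\omega(t)^2\prod_{\{t,s\}\subset\xi}|t-s|^{2\operatorname{sgn}(ts)}.\tag{4.1}$$
Let $\mathcal P(\phi,q)$ be the probability measure on configurations of total charge $q\in\mathbb Z$ with weights proportional to (4.1). For $q=0$, Cauchy's determinant formula gives $\mathrm w_\phi(\xi)=\det(\phi L\phi)_\xi$. So $\mathcal P(\phi,0)$ is the ensemble (0.3) for the kernel $\phi L\phi$.

For $q\ge0$, the Cauchy–Vandermonde determinant and Proposition 1.1 show that $\mathcal P(\phi,q)=\mathcal P[V(\phi,q)]$, where
$$V(\phi,q)=B(\phi,q)+\operatorname{gr}(\phi L\phi|_{H_-}),\qquad B(\phi,q)=\{\phi\,\omega\,p\,\mathbf 1_{t>0}:\ \deg p<q\}.$$
The case $q<0$ reduces to this one by reflection.

Fix an exhausting sequence $\phi_n$ and charges $q_n\ge0$. We write
$$L_n=\phi_nL\phi_n,\qquad V_n=V(\phi_n,q_n),\qquad B_n=B(\phi_n,q_n),$$
and we define $E_n$ by $d_n=\max(q_n,m)+2m-1$. Then $B_n\subset E_n$, with codimension at most $3m$.

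**Proposition 4.1.** *We have $V(\phi_n,0)\to V^0$.*

*Proof.* For $f\in\mathcal D$,
$$(1+L_n)(f/\phi_n)=f/\phi_n+\phi_nLf\to(1+L)f.\tag{4.2}$$
The left-hand side lies in $V(\phi_n,0)$ if $f\in\mathcal D_-$, and in its orthogonal complement if $f\in\mathcal D_+$. Now apply Proposition 2.1 and Lemma 1.3. ∎

**Proposition 4.2.** *Let $E_n\to E^\tau$ with $0<\tau<\infty$. There is a subspace $V^\tau$, independent of $\phi_n$ and $q_n$, such that $V_n\to V^\tau$ and $\chi_RK_{V_n}\to\chi_RK_{V^\tau}$ in the HS norm for each $R$. The measures $K_{V_n}(t,t)\,dt-d\alpha_n$ on $\mathbb R^*$ have uniformly bounded total variation.*

*Proof.* Since $\dim E^\tau=\infty$, we have $q_n\to\infty$. So for large $n$, the space $B_n$ consists of those $\phi_n\varrho p\in E_n$ for which $p$ vanishes at $-1$ to order $2m$. Let $B^\tau\subset E^\tau$ be defined by the same condition.

By Proposition 3.1(a), weak limits from $B_n$ lie in $B^\tau$. Conversely, a vector of $B^\tau$ is a norm limit of vectors from $E_n$, and their jets at $-1$ tend to 0. These jets can be cancelled using approximations to $2m$ fixed elements of $E^\tau$ with independent jets. One may take $\varrho\,(1+t)^j(t^{-1/2}\sin\delta\sqrt t)^{4m}$, where $0\le j<2m$ and $\delta$ is small.

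Thus $B_n\to B^\tau$. By Proposition 3.1(b), $\chi_RP_{B_n}=(\chi_RP_{E_n})P_{B_n}$ converges in the HS norm.

Next we show that $L_n|_{H_-}$ converges in the HS norm modulo $B_n$. Any limit point of the sequence $S_n$ represents evaluation at $-1$ on $\mathcal E^\tau$. So $S_n\to S$, where $S$ depends only on $\tau$. By (F2), $S$ has infinitely many zeros $t_1\le t_2\le\cdots$, and $t_{n,j}\to t_j$.

Take the least $l>2m$ with $t_{l+1}>0$ and put
$$U_n(t)=\frac{S_n(t)}{\prod_{j\le l}(t-t_{n,j})},\qquad A_n(t,-y)=L_n(t,-y)\,\frac{U_n(t)}{U_n(-y)}\quad(t,y>0).$$
The function $(1-U_n(t)/U_n(-y))/(t+y)$ is a polynomial in $t$ of degree less than $q_n$. Hence $V_n=B_n+\operatorname{gr}A_n$. Further,
$$A_n(t,-y)=(\phi_n\omega U_n)(t)\cdot\frac{(\phi_n\omega)(-y)}{y\,U_n(-y)}\cdot\frac y{t+y}.$$

The $U_n$ converge locally uniformly. The first factor converges in $L^2$, because for large $t$ it is at most $\mathrm{const}\cdot t^{-1}|\phi_n\varrho S_n|$ in absolute value. The second factor converges in $L^2$ by dominated convergence, because
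$$|U_n(-y)|=|U_n(0)|\prod_{j>l}\Bigl(1+\frac y{t_{n,j}}\Bigr)\ge c\,(1+y)^m$$
with $c>0$ independent of $n$. The third factor is bounded and does not depend on $n$. So $A_n$ converges in the HS norm to an operator $A$ that depends only on $\tau$.

Consequently $C_n=(1-P_{B_n})A_n$ converges in the HS norm to $C=(1-P_{B^\tau})A$. Put $V^\tau=B^\tau\oplus\operatorname{gr}C$. By (1.3) and (1.1),
$$K_{V_n}=P_{B_n}+L_{C_n}(1+L_{C_n})^{-1}.$$
The second term converges in the HS norm, and its diagonal has mass at most $2\|C_n\|^2_{HS}$. As $B_n$ has codimension $2m$ in $E_n$, all the claims follow. ∎

**Proposition 4.3.** *Let $E_n\to E^0$. Then $V_n\to V^0$, and $\chi_RK_{V_n}\to\chi_RK_{V^0}$ in the HS norm for each $R$.*

*Proof.* Since $V_n\supset V(\phi_n,0)$, condition (ii) of Lemma 1.3 follows from Proposition 4.1. To check (i), let a bounded sequence $f_n\in V_n$ converge weakly to $f$ along a subsequence. Write
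$$f_n=(1+L_n)P_-f_n+\phi_n\omega\,\tilde p_n\mathbf 1_{t>0},\qquad\deg\tilde p_n<q_n .$$
On $\mathbb R_+$ this can be rewritten as $f_n=\phi_n\omega\,(\Phi_n+p_n)$, where $\deg(p_n-\tilde p_n)<m$ and
$$\Phi_n(t)=\int_0^\infty\Bigl(\frac{1-t}{1+y}\Bigr)^m\,\frac{(\phi_n\omega f_n)(-y)}{t+y}\,dy,\qquad|\Phi_n(t)|\le\mathrm{const}\,(1+t)^m .$$
So the $p_n$ are bounded in $L^2(\nu_n)$. By Proposition 3.1(a), we may assume that they converge locally uniformly to a polynomial of degree at most $d_*$.

Let $g\in\mathcal D_+$ satisfy $\int\omega g\,t^jdt=0$ for $0\le j\le d_*$. Then
$$\bigl(f_n,(1+L_n)(g/\phi_n)\bigr)=\int\omega g\,\tilde p_n=\int\omega g\,p_n\to0 .$$
By (4.2), $f\perp(1+L)g$. By Propositions 2.2 and 2.1, $f\in V^0$. Thus $V_n\to V^0$.

By Proposition 3.2, choose charges $q_n'$ that lead to some $\lambda\in(0,\infty)$, and put $V_n'=V(\phi_n,q_n')$. For large $n$ we have $q_n\le q_n'$, since otherwise $E^\lambda\subset E^0$. Thus
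$$V(\phi_n,0)\subset V_n\subset V_n' .\tag{4.3}$$
By Proposition 4.2, $\chi_RP_+P_{V_n}=(\chi_RP_+P_{V_n'})P_{V_n}$ converges in the HS norm.

This applies in particular to $q_n\equiv0$, since bounded charges imply $E_n\to E^0$. By reflection, $\chi_RP_-(1-P_{V(\phi_n,0)})$ converges in the HS norm. Multiplying it on the right by $1-P_{V_n}$ and using (4.3), we get the same for $\chi_RP_-(1-P_{V_n})$. ∎

By Proposition 1.2, the processes $\mathcal P^\tau=\mathcal P[V^\tau]$ exist for all $\tau\ge0$. By Theorem 2.4, $\mathcal P^0$ is the Whittaker process $\mathcal P_{zz'}$. For $\tau<0$ we define $\mathcal P^\tau$ as the reflection of the process $\mathcal P^{|\tau|}$ with parameters $-z,-z'$.

**Theorem 4.4.** *Let $z,z'$ be admissible, let $\phi_n$ be an exhausting sequence, and let $\mathcal P_n=\mathcal P(\phi_n,q_n)$ with $q_n\in\mathbb Z$.*

(i) *If the $q_n$ are bounded, in particular if $q_n\equiv0$, then $\mathcal P_n\to\mathcal P_{zz'}$ locally.*

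(ii) *In general there is a subsequence along which either $N_1\to\infty$ in probability, or $\mathcal P_n$ converges locally to some $\mathcal P^\tau$ and*
$$\lim_{r\to\infty}\limsup_n\ \mathbb E_n\sum_{t\in X,\ |t|\ge r}|t|^{-1}=0 .\tag{4.4}$$
*For every $\tau\in\mathbb R$, suitable $q_n$ realize the second alternative along the whole sequence.*

(iii) *Under $\mathcal P^\tau$ we have $\mathbb E\sum_{t\in X}(1+|t|)^{-1}<\infty$, and $Q_R/\sqrt R\to\tau$ almost surely. If $\tau\ne0$, there are almost surely finitely many particles of the sign opposite to that of $\tau$.*

*Proof.* By passing to subsequences and reflecting, we may assume that $q_n\ge0$ and $E_n\to E^\tau$ with $\tau\in[0,\infty]$. Bounded charges give $\tau=0$.

If $\tau=\infty$, then
$$\mathbb E_nN_1^+\ge\|\chi_1P_{B_n}\|^2_{HS}\ge\|\chi_1P_{E_n}\|_{HS}^2-3m\to\infty .$$
By (1.2), $N_1\to\infty$ in probability.

If $\tau<\infty$, local convergence follows from Propositions 4.2, 4.3 and 1.2. Every $\tau$ occurs by Proposition 3.2.

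Let $0<\tau<\infty$. Propositions 4.2 and 3.1(c),(d) give (4.4), and also
$$\mathbb EN_R^+=(\tau+o(1))\sqrt R,\qquad \mathbb EN_R^-=O(1).$$

Let $\tau=0$. By (4.3), the density of positive particles is dominated by the density for any $\lambda>0$. The density of negative particles is dominated by that for $q_n\equiv0$, to which the reflected argument applies. This gives (4.4) and $\mathbb EN_R^\pm=o(\sqrt R)$.

The first claim in (iii) follows from (4.4) by Fatou's lemma. By (1.2), Chebyshev's inequality and the Borel–Cantelli lemma, $(N^\pm_R-\mathbb EN^\pm_R)/\sqrt R\to0$ almost surely along $R=j^4$. Since $N_R^\pm$ is monotone in $R$, the ratios $N^\pm_R/\sqrt R$ converge as $R\to\infty$. ∎

## 5. The Gibbs measures

Let $\Omega$ be the space of configurations $X$ with $\sum_{t\in X}|t|^{-1}<\infty$. In the original coordinate this is the condition $\sum|u|<\infty$, familiar from the Thoma simplex. For $X\in\Omega$ and $R>0$ define the cutoff
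$$\phi_{R,X}(t)=\chi_R(t)\prod_{s\in X\setminus\Lambda_R}\Bigl|1-\frac ts\Bigr|^{\operatorname{sgn}(ts)}.\tag{5.1}$$
On $\Lambda_R$ each factor lies between $1-|t/s|$ and 1. Hence $\phi_{n,X}$, $n=1,2,\dots$, is an exhausting sequence.

Suppose for a moment that $X$ is finite, has total charge 0, and is distributed according to (0.3). By (4.1), the conditional law of $X\cap\Lambda_R$, given $X\setminus\Lambda_R$, is
$$\gamma_R(\cdot\,|X)=\mathcal P\bigl(\phi_{R,X},\,Q_R(X)\bigr).\tag{5.2}$$
This expression makes sense on the whole of $\Omega$.

Let $\mathcal T_R$ be the $\sigma$-algebra generated by $X\setminus\Lambda_R$ and $Q_R(X)$. It decreases as $R$ grows. We call a probability measure on $\Omega$ a *Gibbs measure* for $L$ if, for every $R$, the conditional law of $X\cap\Lambda_R$ given $\mathcal T_R$ is (5.2).

**Theorem 5.1.** *Let $z,z'$ be arbitrary admissible parameters. The Gibbs measures for $L$ are exactly the mixtures*
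$$\int_{\mathbb R}\mathcal P^\tau\,\kappa(d\tau),$$
*where $\kappa$ is a probability measure on $\mathbb R$. The measure $\kappa$ is unique: it is the law of the limit* (0.4). *In particular, the extreme Gibbs measures are the $\mathcal P^\tau$.*

*Proof. Step 1: each $\mathcal P^\tau$ is a Gibbs measure.* By Theorem 4.4, $\mathcal P^\tau$ lives on $\Omega$. It is the local limit of measures $\mathcal P_n=\mathcal P(\chi_n,q_n)$ that satisfy (4.4).

Let $f$ be a function of $X\cap\Lambda_{r_0}$ with $|f|\le1$. Let $\gamma_Rf(X)$ be its average when $X\cap\Lambda_R$ is resampled according to (5.2). By the monotone class theorem, it suffices to prove that $\mathbb E\,\gamma_Rf=\mathbb Ef$. By (4.1), this identity holds for $\mathcal P_n$ when $n>R$.

For $r>\max(R,r_0)$ put
$$f_r(X)=\gamma_Rf(X\cap\Lambda_r),\qquad\delta_r(X)=R\sum_{s\in X\setminus\Lambda_r}|s|^{-1}.$$
If $\delta_r\le\delta<1$, then deleting the points outside $\Lambda_r$ multiplies the weight of $\xi\subset\Lambda_R$ by a factor between 1 and $(1-\delta)^{-2|\xi|}$. Hence
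$$|\mathbb E_nf_r-\mathbb E_nf|\le\mathbb E_n|f_r-\gamma_Rf|\le2\,\mathcal P_n\{\delta_r>\delta\}+2\,\mathbb E_n\bigl[(1-\delta)^{-2N_R}-1\bigr].$$

Let $n\to\infty$, then $r\to\infty$, then $\delta\to0$. The right-hand side tends to 0 by (4.4) and (1.2). Since $f_r$ and $f$ depend only on $X\cap\Lambda_r$, we obtain $\mathbb Ef_r\to\mathbb Ef$. On the other hand, $f_r\to\gamma_Rf$ pointwise on $\Omega$ by dominated convergence. So $\mathbb E\,\gamma_Rf=\mathbb Ef$.

The map $\tau\mapsto\mathcal P^\tau$ is measurable, because the $q_n$ can be chosen monotone in $\tau$. So the mixtures are well defined, and they are Gibbs measures as well.

*Step 2: there are no others.* Let $\mathcal P$ be a Gibbs measure, and let $\mathcal P_X$ be its regular conditional distribution given $\bigcap_n\mathcal T_n$. Take a countable generating algebra of events, each depending on some $\Lambda_R$ only, that contains the events $\{N_1=k\}$.

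By the reverse martingale theorem, for almost every $X$ the measures $\gamma_n(\cdot\,|X)$ converge to $\mathcal P_X$ on this algebra. These measures are ensembles of the kind considered in Theorem 4.4. The alternative $N_1\to\infty$ is excluded, because $\mathcal P_X$ is a probability measure on $\Omega$.

Hence $\mathcal P_X=\mathcal P^{\tau(X)}$ for some $\tau(X)$. By Theorem 4.4(iii), $\tau(X)$ is the $\mathcal P_X$-almost sure value of $\lim Q_R/\sqrt R$, so it is measurable. Averaging over $X$ gives the required representation and identifies $\kappa$. ∎

**Corollary 5.2.** *The Whittaker process $\mathcal P_{zz'}$ is a Gibbs measure for $L$. Each of the following properties singles it out among all the Gibbs measures:*

(i) *almost surely there are infinitely many particles of each sign;*

(ii) *almost surely the numbers of particles with $u>\varepsilon$ and with $u<-\varepsilon$ differ by $o(\varepsilon^{-1/2})$.*

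*Proof.* The density of $\mathcal P_{zz'}$ is asymptotic to a positive multiple of $1/|u|$ as $u\to\pm0$ [P.VI, (11.1)]. So this process has property (i), by (1.2). The rest follows from Theorems 5.1 and 4.4(iii). ∎

We finish by removing the restrictions on $z,z'$ from the two theorems of Bufetov and Qiu. The first statement also shows that conditioning on the charge in (5.2) is redundant.

**Proposition 5.3.** *Under each $\mathcal P^\tau$, and in particular under $\mathcal P_{zz'}$, the charge $Q_R$ is almost surely a function of $X\setminus\Lambda_R$.*

*Proof.* We follow the scheme of Ghosh and Peres [GP], as do [BQ]. Assume $\tau\ge0$ and write $P=P_{V^\tau}$. For a bounded function $g$ with $g(t)=O(t^{-2})$, put $\Sigma_g=\sum_{t\in X}\operatorname{sgn}(t)g(t)$. The first two correlation functions and the identity $K_V(t,t)=\int K_V(t,s)^2ds$ give
$$\operatorname{Var}\Sigma_g=\tfrac12\bigl\|[g,P]\bigr\|_{HS}^2 .$$

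Let $\lambda$ be nonreal. A vector $f$ of the complexified space $V(\phi,q)$ equals $\phi\omega\Phi$ on $\mathbb R_+$, where
$$\Phi(t)=\int_{s<0}\frac{(\phi\omega f)(s)}{t-s}\,ds+p(t),\qquad \deg p<q.$$
If $\Phi(\lambda)=0$, then $f/(t-\lambda)$ belongs to the same space. So $(1-P_V)(t-\lambda)^{-1}P_V$ has rank at most 1 for $V=V(\phi,q)$. Passing to the strong limit, we get the same for $V=V^\tau$.

Hence, for $g_r(t)=r^2/(t^2+r^2)$, the commutator $[g_r,P]$ has rank at most 4 and norm at most 1. It tends to 0 strongly as $r\to\infty$, and therefore weakly in the space of HS operators. By Mazur's theorem there are convex combinations $G_j$ of the functions $g_r$, $r\ge j$, with $\operatorname{Var}\Sigma_{G_j}\to0$.

Since $G_j\to1$ uniformly on $\Lambda_R$, the charge $Q_R$ is the limit in probability of
$$\mathbb E\Sigma_{G_j}-\sum_{t\in X\setminus\Lambda_R}\operatorname{sgn}(t)\,G_j(t).\qquad∎$$

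**Corollary 5.4.** *Let $z,z'$ be admissible. For almost every finite configuration $\mathfrak p$ of total charge 0, the reduced Palm measure $\mathcal P^{\mathfrak p}_{zz'}$ is equivalent to $\mathcal P_{zz'}$. In the original coordinate,*
$$\frac{d\mathcal P_{zz'}^{\mathfrak p}}{d\mathcal P_{zz'}}(X)=\frac{\det L_{\mathfrak p}}{\det K_{\mathfrak p}}\prod_{u\in\mathfrak p}\prod_{v\in X}\Bigl|1-\frac vu\Bigr|^{2\operatorname{sgn}(uv)}.$$

*Proof.* We work in the coordinate $t$ and let $\mathfrak p\subset\Lambda_R$. Adding $\mathfrak p$ to $X$ does not change $Q_R$. Since $\mathfrak p$ has charge 0, formulas (4.1) and (5.1) show that the weight of $X\cap\Lambda_R$ is multiplied by
$$\Pi(\mathfrak p,X)=\det L_{\mathfrak p}\prod_{t\in\mathfrak p}\prod_{s\in X}|1-t/s|^{2\operatorname{sgn}(ts)}.$$
This number is positive when $\mathfrak p\cap X=\varnothing$.

Let $F(\mathfrak p,X)\ge0$ be supported on such $\mathfrak p$. The Gibbs property gives
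$$\mathbb E\sum_{\mathfrak p\subset X}F(\mathfrak p,X\setminus\mathfrak p)=\int\mathbb E\bigl[F(\mathfrak p,X)\,\Pi(\mathfrak p,X)\bigr]\,d\mathfrak p .$$
By the definition of Palm measures, the left-hand side equals $\int\det K_{\mathfrak p}\;\mathbb E^{\mathfrak p}F(\mathfrak p,\cdot)\,d\mathfrak p$. The ratio of the two determinants does not depend on the coordinate. ∎

## References

[A] T. Assiotis, *Uniqueness for DLR equations of $\mathsf{Sine}_\beta$*, arXiv:2609.06832.

[B] A. Borodin, *Asymptotic representation theory and Riemann–Hilbert problem*, arXiv:math/0110318.

[BGT] N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular variation*, Cambridge Univ. Press, 1987.

[BO1] A. Borodin, G. Olshanski, *Distributions on partitions, point processes, and the hypergeometric kernel*, Comm. Math. Phys. 211 (2000), 335–358.

[BO2] A. Borodin, G. Olshanski, *Random partitions and the Gamma kernel*, Adv. Math. 194 (2005), 141–202.

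[BOO] A. Borodin, A. Okounkov, G. Olshanski, *Asymptotics of Plancherel measures for symmetric groups*, J. Amer. Math. Soc. 13 (2000), 481–515.

[BQ] A. I. Bufetov, Y. Qiu, *$J$-Hermitian determinantal point processes: balanced rigidity and balanced Palm equivalence*, arXiv:1512.07553.

[BR] A. Borodin, E. Rains, *Eynard–Mehta theorem, Schur process, and their Pfaffian analogs*, J. Stat. Phys. 121 (2005), 291–317.

[Bu] A. I. Bufetov, *Conditional measures of determinantal point processes*, arXiv:1605.01400.

[dB] L. de Branges, *Hilbert spaces of entire functions*, Prentice-Hall, 1968.

[DHLM] D. Dereudre, A. Hardy, T. Leblé, M. Maïda, *DLR equations and rigidity for the Sine-beta process*, arXiv:1809.03989.

[ELW] B. Eichinger, M. Lukić, H. Woracek, *Necessary and sufficient conditions for universality limits*, arXiv:2409.18045.

[GP] S. Ghosh, Y. Peres, *Rigidity and tolerance in point processes: Gaussian zeros and Ginibre eigenvalues*, Duke Math. J. 166 (2017), 1789–1858.

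[HKPV] J. B. Hough, M. Krishnapur, Y. Peres, B. Virág, *Determinantal processes and independence*, Probab. Surveys 3 (2006), 206–229.

[KM] A. B. J. Kuijlaars, E. Miña-Díaz, *Universality for conditional measures of the sine point process*, J. Approx. Theory 243 (2019), 1–24.

[Le] B. Ya. Levin, *Lectures on entire functions*, Amer. Math. Soc., 1996.

[Ly] E. Lytvynov, *Determinantal point processes with $J$-Hermitian correlation kernels*, Ann. Probab. 41 (2013), 2513–2543.

[MS] L. Molag, M. Stevens, *Universality for conditional measures of the Bessel point process*, arXiv:1904.04349.

[P.IV] A. Borodin, *Point processes and the infinite symmetric group. Part IV: Matrix Whittaker kernel*, arXiv:math/9810013.

[P.V] G. Olshanski, *Point processes and the infinite symmetric group. Part V: Analysis of the matrix Whittaker kernel*, arXiv:math/9810014.

[P.VI] A. Borodin, G. Olshanski, *Point processes and the infinite symmetric group. Part VI: Summary of results*, arXiv:math/9810015.

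[TBUA] N. Tremblay, S. Barthelmé, K. Usevich, P.-O. Amblard, *Extended L-ensembles: a new representation for determinantal point processes*, arXiv:2107.06345.
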